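# Propagation of chaos for particles with measurable interaction subject to environmental noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider particles in $\mathbb R^d$, $d\ge2$, which interact through a kernel $K$ and are driven by one spatially regular noise, with no individual noise. For Lipschitz $K$, Coghi and Flandoli proved a linear Wasserstein estimate between the empirical measure and its mean field limit. We prove the same estimate for bounded Borel kernels, provided the relative motion of two distinct particles is nondegenerate. It holds for all initial data if $K$ is Lipschitz near the origin. It holds with no continuity of $K$ at any point if $d\ge3$, $\operatorname{div}K$ is bounded below and the initial density is sufficiently integrable. For independent initial positions we obtain the optimal rate $N^{-1/2}$. The estimate is false for a spatially constant noise.

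## 1. Introduction

This paper concerns the particle system in $\mathbb R^d$, $d\geq2$,
$$
dX_t^{i,N}=\frac1N\sum_{j=1}^NK(X_t^{i,N}-X_t^{j,N})\,dt+\sum_{k=1}^\infty\sigma_k(X_t^{i,N})\circ dB_t^k,\qquad i=1,\dots,N, \tag{1}
$$
where the $B^k$ are independent real Brownian motions, shared by all the particles. The expected limit of the empirical measure $S_t^N=\frac1N\sum_i\delta_{X_t^{i,N}}$ is a random measure solving
$$
d\mu_t+\operatorname{div}(b_{\mu_t}\mu_t)\,dt+\sum_{k=1}^\infty\operatorname{div}(\sigma_k\mu_t)\circ dB_t^k=0,\qquad b_\nu=K*\nu. \tag{2}
$$
For Lipschitz $K$, Coghi and Flandoli [5, Theorem 1] proved that $\mathbb E\,W_1(\mu_t,S_t^N)\le C_T\,\mathbb E\,W_1(\mu_0,S_0^N)$, where $W_p$ is the Wasserstein distance of order $p$. They left the extension to non-Lipschitz kernels as an open question.

In the classical model [24] each particle has its own Brownian motion, and uniform ellipticity makes bounded measurable kernels tractable. System (1) has no ellipticity that is uniform in $N$, and (2) is a first order equation which does not smooth $\mu_t$. We show that it is enough for the noise to act nondegenerately on the difference of *two* particles (Hypothesis 1). The noise may be smooth in space.

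Our main result is the following. Lagrangian solutions, the kind constructed in [5], are defined in Section 2.3.

**Theorem 1.** *Assume Hypothesis 1. Let $K$ be bounded and Borel, and let $\mu_0$ be a probability measure with finite first moment. Suppose that one of the following holds:*

*(a) $K$ is Lipschitz in some neighbourhood of the origin;*

*(b) $d\ge3$, $\operatorname{div}K$ is bounded below in the sense of distributions, and $\mu_0\in L^q$ for some $q>d/(d-2)$;*

*(c) $d=2$, $\operatorname{div}K$ is bounded below, $\mu_0\in L^\infty$, and $|K(z)-K(0)|\le L|z|^\gamma$ for some $L,\gamma>0$.*

*Then (2) has a unique Lagrangian solution, and it is adapted to the noise. For all $p\in[1,\infty)$ and $T>0$ there is $C$ such that, for every $N$ and every solution of (1) with deterministic initial positions,*
$$
\Big(\mathbb E\sup_{t\le T}W_p^p(\mu_t,S_t^N)\Big)^{1/p}\le C\,W_p(\mu_0,S_0^N). \tag{3}
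$$
*If the last condition in (c) is dropped, the same holds with right-hand side $C(W+W^\vartheta)$, where $W=W_p(\mu_0,S_0^N)$ and $\vartheta=\vartheta(p,T)>0$.*

Random initial positions are covered by conditioning on them. Case (a) includes the bounded confidence kernel $K(z)=-z\mathbf 1_{|z|\le1}$. In case (b), any bounded divergence-free Borel kernel is allowed.

For independent initial positions we obtain conditional propagation of chaos at a rate that does not depend on the dimension. Let $\mathcal F^B_t$ be the filtration of the noise.

**Theorem 2.** *Assume Hypothesis 1 and (a), (b) or (c), and let the initial positions be independent with law $\mu_0$. There are solutions of*
$$
d\bar X_t^i=b_{\mu_t}(\bar X_t^i)\,dt+\sum_k\sigma_k(\bar X_t^i)\circ dB_t^k,\qquad \bar X_0^i=X_0^{i,N},
$$
*such that, given $\mathcal F^B_t$, the $\bar X^i_t$ are independent with law $\mu_t$, and*
$$
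\frac1N\sum_{i=1}^N\mathbb E\sup_{t\le T}|X_t^{i,N}-\bar X_t^i|^p\le CN^{-p/2}.
$$
*In particular, $\mathbb E|\langle S_t^N-\mu_t,\phi\rangle|\le C_\phi N^{-1/2}$ for bounded Lipschitz $\phi$ and $t\le T$.*

The order of the last bound cannot be improved, even at $t=0$.

For system (1), the Lipschitz theory is developed in [5, 19]. Point vortices and Riesz-type interactions are treated in [23, 20]. Those kernels are singular at the origin, but they are differentiable elsewhere and have a specific structure, and the noise is not a source of regularity. Deterministic results for general singular kernels [15, 21] also require derivatives away from the origin. The methods of [16, 3] allow rough kernels, for chaotic initial laws and as long as the limit equation has a sufficiently regular solution. Nikolaev [22] treats $K\in L^2\cap L^\infty$ with common noise, but needs a nondegenerate individual noise as well.

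Regularization by a common noise is known in other settings. It appears in [11] for a fixed number of vortices, and in [6, 1] for limit equations with non-Lipschitz Kraichnan noise. In [14] an irregular path is placed inside the kernel. Cardaliaguet and Jourdain [4] treat additive common noise and interaction through the conditional mean, and ask for other structures that allow regularization. To our knowledge, no estimate like (3) was known for measurable kernels without individual noise.

The difference of two solutions satisfies a linear equation whose coefficient is $\nabla K$ evaluated along the relative motion of pairs. By the Itô–Tanaka trick [25, 10], the time integral of this coefficient has Brownian size, as in Davie's estimate [8]. The main new step, Proposition 14, bounds the iterated integral formed from two arbitrarily correlated pairs, using paraproducts [2]. We then close the estimate by Davie's argument for rough equations [9], with conditional moments in the spirit of [12]. Rough path arguments for regularization by multiplicative noise also appear in [7]. The control of close pairs by a density bound follows [15], and the borderline case follows [26].

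Some questions remain. We consider only bounded kernels, and uniqueness only among Lagrangian solutions. Our general condition is $\alpha+\gamma\ge2$, where $\gamma$ is the order of vanishing of the rough part of $K$ at the origin and $\alpha$ is a lower bound for the dimension of $\mu_t$. Scaling suggests that (3) holds whenever $\alpha+\gamma>1$. We do not prove this, and so for an arbitrary bounded divergence-free kernel in the plane we obtain only the Hölder estimate.

Section 2 fixes the setting. Section 3 proves a stability estimate and the well posedness of (2). Section 4 proves Theorems 1 and 2 and gives two counterexamples. The Appendix contains the estimates on Itô processes.

## 2. Precise setting of the problem

### 2.1. Assumptions on the noise

The $B^k$ are Brownian motions on a filtered space $(\Omega,\mathcal F,\mathcal F_t,P)$ satisfying the usual conditions.

**Hypothesis 1.** (i) The fields $\sigma_k$ are $C^2$ and divergence free, and $\sum_k\sigma_k(x)\otimes\sigma_k(y)=Q(x-y)$. Here $Q(0)=\mathrm{Id}$, and $Q$ is $C^2$ with bounded second derivatives.

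(ii) There is $c_0>0$ such that, for all $x,y,\xi\in\mathbb R^d$,
$$
\sum_k\big((\sigma_k(x)-\sigma_k(y))\cdot\xi\big)^2\ge c_0\,(|x-y|\wedge1)^2|\xi|^2 .
$$

Part (i) is the hypothesis of [5]. It is shown there that the Itô and Stratonovich forms of (1) then coincide, and that
$$
\sum_k|\sigma_k(x)-\sigma_k(y)|^2\le L_\sigma^2|x-y|^2. \tag{4}
$$
Since $Q$ and $\nabla^2Q$ are bounded, so is $\nabla Q$.

**Example 3.** Let $d\geq 2$, let $f\ge0$ be nonzero with all moments finite, and let $\Pi_y$ be the projection onto $y^\perp$. The incompressible isotropic covariance $Q(z)=c\int\cos(y\cdot z)\,\Pi_y f(|y|)\,dy$, normalized by $Q(0)=\mathrm{Id}$, satisfies Hypothesis 1. Indeed, for $|\xi|=1$ and $z=x-x'$, the sum in (ii) at the points $x,x'$ is $2c\int(1-\cos(y\cdot z))|\Pi_y\xi|^2f(|y|)\,dy$. This is positive for $z\ne0$, is comparable to $|z|^2$ near zero, and tends to $2$ at infinity.

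### 2.2. Assumptions on the kernel and on the initial condition

**Hypothesis 2.** For some $\gamma\ge0$ we have $K=K_0+K_1$, where $K_0$ is bounded and Lipschitz, $K_1$ is Borel, $K_1(0)=0$ and $|K_1(z)|\le L(|z|\wedge1)^\gamma$.

Every bounded Borel kernel satisfies this with $\gamma=0$ and $K_0\equiv K(0)$. We do not identify kernels that agree almost everywhere.

**Hypothesis 3.** The probability measure $\mu_0$ has finite first moment, and one of the following holds:

(i) $\alpha=0$, with no further assumption;

(ii) $\mu_0\in L^q$ with $1<q\le\infty$, $\alpha=d(1-1/q)$, and $\operatorname{div}K\ge-L$.

From now on we assume Hypotheses 1 and 2, with $\alpha\in[0,d]$ and $\alpha+\gamma\ge2$. In case (a) of Theorem 1 we can take $\alpha=0$ and $\gamma=3$. In cases (b) and (c) we have $\alpha+\gamma>2$. The last assertion of Theorem 1 corresponds to $\alpha=2$, $\gamma=0$.

### 2.3. Some definitions

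**Definition 4.** A *label space* is a standard Borel probability space $(E,\pi)$. A *family* on it is a process $X_t(a)$, $a\in E$, continuous in $t$ and progressively measurable jointly with $a$, such that for $\pi$-a.e. $a$
$$
dX_t(a)=u_t(a)\,dt+\sum_k\sigma_k(X_t(a))\,dB_t^k, \tag{5}
$$
with a jointly progressive drift bounded by a constant $M$. We set $\mu_t^X=(X_t)_\#\pi$ and define the *defect*
$$
e_t^X(a)=u_t(a)-\int_EK(X_t(a)-X_t(a'))\,\pi(da').
$$
The family is a *solution* if $e^X=0$. If, moreover, $X_0$ is deterministic, we call $\mu^X$ a *Lagrangian solution* of (2).

By Itô's formula, a Lagrangian solution satisfies (2) in the weak Itô sense of [5]. Solutions of (1) are the solutions on $E=\{1,\dots,N\}$ with the uniform measure.

Fix $p\in[1,\infty)$. We write
$$
\|V\|=\|V\|_{L^p(\Omega\times E)},\qquad \|V\|_I=\big\|\sup_{t\in I}|V_t|\big\|,\qquad \|\xi\|_{q|s}=\mathbb E[|\xi|^q\mid\mathcal F_s]^{1/q}.
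$$
An Itô process $d\xi=\xi^0dt+\sum_{k\ge1}\xi^kdB^k$ has *drift* $\xi^0$ and *diffusion* $(\xi^k)_{k\geq1}$, the latter measured in $\ell^2$. It is *$M$-tame* if both are bounded by $M$. No bound on $\xi_0$ is implied. Finally, $r_l=2^{-l}$.

## 3. Well posedness of the stochastic PDE

The goal of this section is the following theorem.

**Theorem 5.** *Under Hypothesis 3 there is an $\mathcal F^B_t$-adapted solution $X$ on $(\mathbb R^d,\mu_0)$ with $X_0(a)=a$. For every $T$ there is $L'$ such that $\mu_t=\mu_t^X$ satisfies, almost surely,*
$$
\mu_t(B(x,r_l))\le L'r_l^\alpha\qquad\text{for all }x\in\mathbb R^d \tag{6}
$$
*and all $l\ge0$, $t\le T$. Every Lagrangian solution starting from $\mu_0$ coincides with $\mu$.*

It rests on a stability estimate in which only one of the two families satisfies (6), and no assumption is made on $\operatorname{div}K$.

**Proposition 6.** *Let $X,Y$ be families on the same label space, and let $D=X-Y$. Let $n\ge1$, and let $\tau$ be a stopping time such that $\mu^X$ satisfies (6) for $l\le n$ and $t<\tau$. Put $\Lambda_n=\sum_{l=0}^nr_l^{\alpha+\gamma-2}$. Then*
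$$
\|D_{\cdot\wedge\tau}\|_{[0,T]}\le Ce^{C\Lambda_nT}\Big(\|D_0\|+\int_0^T\|(e_t^X-e_t^Y)\mathbf 1_{t<\tau}\|\,dt+T\,r_n^{\alpha+\gamma}\Big). \tag{7}
$$
*The constant depends only on $d,p,\alpha,M,L'$ and the constants in Hypotheses 1 and 2.*

**Corollary 7.** *Suppose that $\mu^X$ satisfies (6) for all $l$ and $t\le T$. Let $\Delta=\|D_0\|+\int_0^T\|e^X_t-e^Y_t\|\,dt$. If $\alpha+\gamma>2$, then $\|D\|_{[0,T]}\le C_T\Delta$. If $\alpha+\gamma=2$, then $\|D\|_{[0,T]}\le C_T(\Delta+\Delta^{\vartheta})$ for some $\vartheta>0$ depending on $T$.*

*Proof.* In the first case $\Lambda_n$ is bounded, and we let $n\to\infty$. In the second case $\Lambda_n=n+1$. On an interval of length $T_0\leq1$ with $e^{CT_0}\le2$, the right-hand side of (7) is at most $C2^n(\Delta+4^{-n})$. Optimizing in $n$ gives $C(\Delta+\Delta^{1/2})$. We iterate this bound $\lceil T/T_0\rceil$ times. ∎

### 3.1. The linearized equation

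We work under the assumptions of Proposition 6, with $\|D_0\|<\infty$. Constants will not depend on $n$ or on the parameter $\varepsilon$ below, unless indicated. For a pair of labels $(a,a')$ and $\theta\in[0,1]$, set
$$
Z^\theta=X(a)-X(a')-\theta\,(D(a)-D(a')),\qquad \rho=|D(a)|+|D(a')|.
$$
Thus $Z^0$ and $Z^1$ are the relative positions in $X$ and in $Y$. Define
$$
w_l(z)=\mathbf 1_{|z|\le16r_l}+r_l^d,\qquad \mathbf W_t^lV(a)=\int_Ew_l(Z_t^0)\,(|V(a)|+|V(a')|)\,\pi(da').
$$
For $l\le n$ and $t<\tau$, (6) gives $\int w_l(Z^0_t)\,\pi(da')\le Cr_l^\alpha$. The kernel $w_l(Z^0_t)$ is symmetric in $(a,a')$, so Schur's test yields
$$
\|\mathbf W_t^lV\|_{L^p(\pi)}\le Cr_l^\alpha\|V\|_{L^p(\pi)}. \tag{8}
$$

Let $K^0=K_1\mathbf 1_{|z|>1}$, and $K^l=K_1\mathbf 1_{r_l<|z|\le2r_l}$ for $1\le l\le n$. Let $K^{l,\varepsilon}$ be the mollification of $K^l$ at scale $\varepsilon<r_n/2$. It is bounded by $Cr_l^\gamma$. It is supported in $\{r_l/2\le|z|\le3r_l\}$ if $l\ge1$, and in $\{|z|\ge1/2\}$ if $l=0$.

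Fix $\delta\in(0,1/24]$ with $16L_\sigma\delta\le\sqrt{c_0}$. Choose a smooth $\psi$ with values in $[0,1]$, supported in $B(0,\delta)$ and equal to $1$ on $B(0,\delta/2)$. Put
$$
\chi^l=\psi(D(a)/r_l)\,\psi(D(a')/r_l),\qquad
\mathbf G_t^lV(a)=\int_E\int_0^1\chi_t^l\,\nabla K^{l,\varepsilon}(Z_t^\theta)\,(V(a)-V(a'))\,d\theta\,\pi(da').
$$
Let $\Sigma^k=(\sigma_k(X)-\sigma_k(Y))\otimes D/|D|^2$, with $\Sigma^k=0$ where $D=0$. By (4), $\sum_k|\Sigma^k|^2\le L_\sigma^2$. We define $f$ by writing
$$
dD_t=\sum_{l=0}^n\mathbf G_t^lD_t\,dt+\sum_k\Sigma_t^kD_t\,dB_t^k+f_t\,dt. \tag{9}
$$

**Lemma 8.** *There are $f^\varepsilon$ with $\int_0^T\|f^\varepsilon_t\|\,dt\to0$ as $\varepsilon\to0$, such that*
$$
\|f_t\mathbf 1_{t<\tau}\|\le\|(e^X_t-e^Y_t)\mathbf 1_{t<\tau}\|+C\|D_{t\wedge\tau}\|+Cr_n^{\alpha+\gamma}+\|f^\varepsilon_t\|. \tag{10}
$$

*Proof.* Let $K^\sharp=K_1-\sum_{l\le n}\chi^lK^l$. By the fundamental theorem of calculus in $\theta$,
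$$
f=e^X-e^Y+\int_E\big[K_0(Z^0)-K_0(Z^1)+K^\sharp(Z^0)-K^\sharp(Z^1)\big]\pi(da')+f^\varepsilon,
$$
where
$$
f^\varepsilon=\sum_{l\le n}\int_E\chi^l\big[(K^l-K^{l,\varepsilon})(Z^0)-(K^l-K^{l,\varepsilon})(Z^1)\big]\pi(da').
$$
By Hypothesis 1(ii) and Proposition 13, the expected occupation measures of $Z^0$ and $Z^1$ are absolutely continuous on $\mathbb R^d\setminus\{0\}$. Dominated convergence gives the claim on $f^\varepsilon$. The $K_0$ term is bounded by $C\rho$.

It remains to show that, for $i=0,1$,
$$
|K^\sharp(Z^i)|\le C\rho\sum_{l\le n}r_l^{\gamma-1}w_l(Z^0)+Cr_n^\gamma w_n(Z^0).
$$
Indeed, (10) then follows from (8) and $\sum_lr_l^{\alpha+\gamma-1}\le2$.

We have $|K^\sharp|\le|K_1|$. Put $\lambda=\max(r_n,4\rho/\delta)$. If $\lambda\ge1$, then $\rho\ge\delta/4$, and the term $l=0$ suffices because $w_0\ge1$.

Suppose that $\lambda<1$ and $K^\sharp(Z^i)\ne0$. Either $|Z^i|\le r_n$, or $K^l(Z^i)\neq0$ for some $l$ with $\chi^l\ne1$. In the second case $\rho\ge\delta r_l/2$, which forces $l\geq1$. In both cases $|Z^i|\le\lambda$, and hence $|Z^0|\le2\lambda$. Choose $m\le n$ with $r_m/2<\lambda\le r_m$. Then $|K^\sharp(Z^i)|\le Lr_m^\gamma w_m(Z^0)$, and either $m=n$ or $r_m\le8\rho/\delta$. ∎

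For an adapted process $V$ and $t\ge s$, define
$$
\mathcal I_s^l[V]_t=\int_s^t\mathbf 1_{u<\tau}\mathbf G_u^lV_u\,du,\qquad
\mathcal I_s^*[V]_t=\sum_k\int_s^t\mathbf 1_{u<\tau}\Sigma_u^kV_u\,dB_u^k,
$$
and set both to zero for $t<s$. Put $r_*=1$ and
$$
\omega_l(h)=r_l^{\alpha+\gamma}\Big(\frac{h^{1/2}}{r_l}+\frac h{r_l^2}\Big).
$$

**Lemma 9.** *Let $I=[s,s+h]$ with $h\le1$. Let $V(a)$ be $\mathcal F_s$-measurable jointly with $a$, viewed as a constant process. For $l,m\in\{*,0,\dots,n\}$,*
$$
\|\mathcal I_s^l[V]\|_I\le C\omega_l(h)\|V\|,\qquad
\|\mathcal I_s^l\mathcal I_s^m[V]\|_I\le C\omega_l(h)\,\omega_m(h)\|V\|. \tag{11}
$$

*Proof.* Let $r=r_l\wedge r_m$. In Steps 1–3 we assume $h\le r^2$.

*Step 1: rescaling.* Let $l,m\ne*$. Fix two pairs of labels $(a,a')$, $(c,c')$ and two parameters $\theta,\theta'$. Define
$$
A_t=\int_s^t\chi_u^l\,\nabla K^{l,\varepsilon}(Z_u^\theta)\,du
$$
from the first pair. Define $A'$ in the same way from $(c,c')$, $m$ and $\theta'$. Primed objects will refer to this second choice.

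We use the time $v\in[0,1]$ given by $t=s+hv$, and say *tame* for $C$-tame in this time. A process with drift $O(r^{-2})$ and diffusion $O(r^{-1})$ in the original time is tame. In particular, $U/r_l$ is tame, where $U=(Z^0,D(a),D(a'))$. So is any function of $U/r_l$ with bounded first and second derivatives.

Write $Z^\theta=\ell(U)$ with $\ell$ linear. If $l=0$, let $\Theta=\ell$. If $l\ge1$, let $\Theta$ be $\ell$ times a fixed smooth compactly supported function equal to $1$ on $B(0,10)\subset\mathbb R^{3d}$. Set
$$
\hat Z_v=h^{-1/2}\,\Theta(U_{s+hv}/r_l).
$$
By (4), the diffusion of $U$ is $O(|U|\wedge1)$. Hence $\Theta(U/r_l)$ has drift $O(1/r_l)$ and diffusion $O(1)$ in the original time. Since $h\le r_l^2$, the process $\hat Z$ is tame.

The density of the covariation of $\hat Z$ and $\hat Z'$ is
$$
\nabla\Theta(U/r_l)\,\frac{H}{r_lr_m}\,\nabla\Theta'(U'/r_m)^{T}.
$$
The blocks of $H$ have the form $Q(x-y)-Q(x-y')-Q(x'-y)+Q(x'-y')$. Here $x,x',y,y'$ are positions of particles of $X$ or $Y$, $x-x'$ is a component of $U$, and $y-y'$ is a component of $U'$.

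Consider the set where $U/r_l\in\operatorname{supp}\Theta$ and $U'/r_m\in\operatorname{supp}\Theta'$. There each block is $O(r_lr_m)$, its gradient in $(x,x',y,y')$ is $O(r_l+r_m)$, and its Hessian is $O(1)$. So on this set $H/(r_lr_m)$ is bounded, with drift $O(r^{-2})$ and diffusion $O(r^{-1})$. Off this set, one of the outer factors vanishes together with its derivatives. By the product rule, the covariation density is bounded and tame. The same argument applies to the quadratic variations of $\hat Z$ and $\hat Z'$.

Let $\hat\chi=\chi^l\,\tilde\psi(Z^\theta/r_l)$, where $\tilde\psi$ is a fixed smooth cutoff equal to $1$ on $\{1/2\le|z|\le3\}$ and supported in $\{1/3\le|z|\le4\}$. For $l=0$ we omit the upper bounds on $|z|$. The process $\hat\chi$ is bounded and tame.

Where $\hat\chi\ne0$ we have $|Z^0|\ge r_l/4$. If $l\ge1$, we also have $|Z^0|\le5r_l$ and $|U|<10r_l$. So $\Theta=\ell$ near $U/r_l$. Moreover, the diffusions of $Z^\theta$ and $Z^0$ differ by at most $2L_\sigma\delta r_l\le\sqrt{c_0}\,r_l/8$. By Hypothesis 1(ii), the quadratic variation of $\hat Z$ therefore has density at least $(c_0/64)\,\mathrm{Id}$ where $\hat\chi\neq0$.

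Finally, with $g(z)=K^{l,\varepsilon}(r_lh^{1/2}z)$,
$$
A_{s+hv}=\frac{h^{1/2}}{r_l}\int_0^v\hat\chi_{v'}\nabla g(\hat Z_{v'})\,dv'.
$$

*Step 2: bounds for fixed labels.* We claim that, for every $q\ge1$,
$$
\begin{aligned}
\big\|\sup_I|A|\big\|_{q|s}&\le C_q\,r_l^{\gamma-1}h^{1/2}\,w_l(Z_s^0(a,a')),\\
\Big\|\sup_{t\in I}\Big|\int_s^tdA_u\,A'_u\Big|\Big\|_{q|s}&\le C_q\,(r_lr_m)^{\gamma-1}h\;w_l(Z_s^0(a,a'))\,w_m(Z_s^0(c,c')).
\end{aligned} \tag{12}
$$
Without the factors $w$, this follows from Step 1 and Proposition 14, applied to each matrix entry.

Suppose that $l\ge1$ and $|Z_s^0|>16r_l$. Then $A\equiv0$ unless $|Z^0|\le5r_l$ at some time in $I$. Take a smooth $\Phi$ equal to $1$ on $\{|z|\le 5\}$ and to $0$ outside $B(0,16)$. The process $\Phi(Z^0/r_l)$ has drift $O(1/r_l)$ and diffusion $O(1)$. Its oscillation on $I$ is therefore $O(h/r_l+h^{1/2})=O(r_l)$ in every conditional $L^q$ norm. So $A\not\equiv0$ has conditional probability $O(r_l^{q})$ for every $q$. The same holds for $A'$, and Hölder's inequality gives (12).

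*Step 3: integration over labels.* On $\{s\ge\tau\}$ all the integrals vanish. On $\{s<\tau\}$ we apply (12), with $c\in\{a,a'\}$, and Minkowski's inequality:
$$
\big\|\sup_I|\mathcal I_s^l[V](a)|\big\|_{p|s}\le Cr_l^{\gamma-1}h^{1/2}\,\mathbf W_s^lV(a),
$$
$$
\big\|\sup_I|\mathcal I_s^l\mathcal I_s^m[V](a)|\big\|_{p|s}\le C(r_lr_m)^{\gamma-1}h\,\mathbf W_s^l\mathbf W_s^mV(a).
$$
Now (8) gives (11) for $l,m\ne*$.

The Burkholder–Davis–Gundy (BDG) inequality gives $\|\mathcal I_s^*[V']\|_I\le Ch^{1/2}\|V'\|_I$ for every continuous adapted $V'$. This settles the cases with $l=*$.

If $l\ne*$ and $m=*$, we replace $A'$ by the martingale $\mathsf m_t=\sum_k\int_s^t\Sigma^k(c)\,dB^k$, where $c\in\{a,a'\}$. Since $\int dA\,\mathsf m=A\,\mathsf m-\int A\,d\mathsf m$, the first line of (12) and BDG bound this iterated integral by $Cr_l^{\gamma-1}h\,w_l(Z^0_s)$. We conclude by (8) as before.

*Step 4: longer intervals.* Let $h>r^2$. Divide $I$ into $J=\lceil h/r^2\rceil$ intervals $[t_j,t_{j+1}]$ of equal length $h'\le r^2$. If $r_l=r$, then $J\omega_l(h')\le4\omega_l(h)$, and likewise for $m$. Taking $m=l$, the triangle inequality proves the first bound in (11) for all $h\le1$. For the second bound, write
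$$
\mathcal I_s^l\mathcal I_s^m[V]_t=\sum_j\mathcal I_{t_j}^l\mathcal I_{t_j}^m[V]_{t\wedge t_{j+1}}+\sum_j\mathcal I_{t_j}^l\big[\mathcal I_s^m[V]_{t_j}\big]_{t\wedge t_{j+1}}.
$$
The first sum has norm at most $CJ\omega_l(h')\omega_m(h')\|V\|$. The second has norm at most $CJ\omega_l(h')\omega_m(h)\|V\|$, which suffices if $r_l=r$. The second sum also equals $\sum_j\mathcal I_{t_{j+1}}^l[\mathcal I_{t_j}^m[V]_{t_{j+1}}]_t$. So its norm is also at most $CJ\omega_l(h)\omega_m(h')\|V\|$, which suffices if $r_m=r$. ∎

### 3.2. The stability estimate

*Proof of Proposition 6.* We replace $D$ by $D_{\cdot\wedge\tau}$ and $f_t$ by $f_t\mathbf 1_{t<\tau}$. With $\mathcal I=\mathcal I^*+\sum_{l\le n}\mathcal I^l$, equation (9) reads
$$
D_t=D_s+\mathcal I_s[D]_t+\int_s^tf_u\,du.
$$
We have $\sum_l\omega_l(h)\le C(h^{1/2}+\Lambda_nh)$ and $\Lambda_n\ge1$. Hence Lemma 9 gives $C_1\geq1$ such that, with $\kappa(h)=C_1(\Lambda_nh)^{1/2}$,
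$$
\|\mathcal I_s[V]\|_{[s,s+h]}\le\kappa(h)\|V\|,\qquad \|\mathcal I_s\mathcal I_s[V]\|_{[s,s+h]}\le\kappa(h)^2\|V\|
$$
for $\mathcal F_s$-measurable $V$, whenever $\kappa(h)\le1$.

Fix an interval $I$ of such a length $h$, with left endpoint $s_0$. Put $\Gamma=\|D\|_I$, which is finite because the coefficients in (5) are bounded. For a dyadic subinterval $J=[s,t]$ of $I$, define on $J$
$$
R^J=D-D_s-\mathcal I_s[D_s]-\mathcal I_s\mathcal I_s[D_s].
$$
Let $u$ be the midpoint of $J$, and let $J^\pm$ be its halves. On $J^-$ we have $R^J=R^{J^-}$. For $v\in J^+$, additivity of the integrals gives
$$
R_v^J=R_u^{J^-}+R_v^{J^+}+\mathcal I_u\big[D_u-D_s-\mathcal I_s[D_s]_u\big]_v+\mathcal I_u\mathcal I_u[D_u-D_s]_v .
$$
Let $\kappa=\kappa(|J|/2)$. The two arguments in square brackets have norms at most $\kappa^2\Gamma+\|R^{J^-}\|_{J^-}$ and $2\kappa\Gamma+\|R^{J^-}\|_{J^-}$. Therefore
$$
\|R^J\|_J\le(1+2\kappa)\big(\|R^{J^-}\|_{J^-}+\|R^{J^+}\|_{J^+}\big)+3\kappa^3\Gamma .
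$$
Let $s_j^*$ be the sum of $\|R^J\|_J$ over the $2^j$ intervals of generation $j$, and let $\kappa_j=2^{-j/2}\kappa(h)$. Then
$$
s_j^*\le(1+2\kappa_{j+1})\,s^*_{j+1}+3\cdot2^j\kappa_{j+1}^3\Gamma. \tag{13}
$$

To control $s^*_j$ for large $j$, iterate the equation three times:
$$
R^J=\mathcal I_s\mathcal I_s\mathcal I_s[D]+(1+\mathcal I_s+\mathcal I_s\mathcal I_s)\Big[\int_s^\cdot f\Big].
$$
Since $\nabla K^{l,\varepsilon}$ is bounded, $\|\mathcal I_s[V]\|_J\le C_{n,\varepsilon}|J|^{1/2}\|V\|_J$ for every continuous adapted $V$. It follows that $\limsup_js^*_j\le\int_I\|f_t\|\,dt$.

We have $\prod_j(1+2\kappa_j)\le C$ and $\sum_j2^j\kappa_{j+1}^3\le C\kappa(h)^3$. Thus (13) yields $\|R^I\|_I\le C\kappa(h)^3\Gamma+C\int_I\|f_t\|\,dt$, with $C$ independent of $n$ and $\varepsilon$. We insert (10) and let $\varepsilon\to0$:
$$
\Gamma\le3\|D_{s_0}\|+C(\kappa(h)^3+h)\,\Gamma+C\int_I\|(e^X_t-e^Y_t)\mathbf 1_{t<\tau}\|\,dt+Ch\,r_n^{\alpha+\gamma}.
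$$
For $h\le c/\Lambda_n$ with $c$ small, the second term is absorbed by the left-hand side. Iterating over $\lceil\Lambda_nT/c\rceil$ intervals proves (7). ∎

### 3.3. Existence and uniqueness

*Proof of Theorem 5.* Take $p=1$ and fix $T$. Let $K_{(j)}$ be the mollification of $K$ at scale $1/j$. By [5, Section 3], the equation with kernel $K_{(j)}$ has an $\mathcal F^B_t$-adapted solution $X^j$ on $(\mathbb R^d,\mu_0)$ with $X^j_0(a)=a$. Its drift is bounded by $\sup|K|$.

*Step 1: the density bound.* Under Hypothesis 3(ii), the drift $K_{(j)}*\mu^{X^j}_t$ is smooth and has divergence at least $-L$. The $\sigma_k$ are divergence free, so Liouville's formula [18] bounds the Jacobian of the flow from below by $e^{-Lt}$. Hence
$$
\|\mu_t^{X^j}\|_{L^q}\le e^{Lt}\|\mu_0\|_{L^q}.
$$
If the flow is not differentiable, we first mollify the $\sigma_k$, keeping the drift fixed. The mollified flows converge by (4), and the bound passes to weak limits. Hölder's inequality now gives (6), uniformly in $j$. Under Hypothesis 3(i), (6) is trivial.

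*Step 2: approximation of the kernel.* Let $\mathcal C$ be the class of families on $(\mathbb R^d,\mu_0)$ that start from the identity, have drift bounded by $\sup|K|$, and satisfy (6) with the constant from Step 1. We claim that
$$
\lim_{j\to\infty}\ \sup_{X\in\mathcal C}\ \mathbb E\int_0^T\!\!\iint|K_{(j)}-K|(X_t(a)-X_t(a'))\,\mu_0(da)\,\mu_0(da')\,dt=0. \tag{14}
$$
Write $Z=X_t(a)-X_t(a')$. The region $|Z|>R$ contributes uniformly little for large $R$, since the coefficients are bounded. By Proposition 13, the region $r<|Z|\le R$ contributes at most $C_r\|K_{(j)}-K\|_{L^d(B(0,R))}$, which tends to zero. If $\alpha>0$, the region $|Z|\le r$ contributes $O(r^\alpha)$. If $\alpha=0$, then $K$ is continuous at the origin, so the integrand is small there for small $r$ and large $j$. This proves (14).

*Step 3: passage to the limit.* By (14), the defect of $X^j$ with respect to $K$ tends to zero. By Corollary 7, $X^j$ converges in $\|\cdot\|_{[0,T]}$ to a process $X$. The stochastic integrals converge by (4). Hence the drift integrals converge too, to a process that is Lipschitz in time with constant $\sup|K|$. Property (6) passes to weak limits, so $X\in\mathcal C$.

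For fixed $i$, the interaction term of $X^j$ computed with the continuous kernel $K_{(i)}$ converges to that of $X$. Letting $j\to\infty$, then $i\to\infty$, and using (14), we obtain $e^X=0$.

If $Y$ is a solution on $(E,\pi)$ with $Y_0$ deterministic and $\mu^Y_0=\mu_0$, then $a\mapsto X(Y_0(a))$ is a solution with the same initial values, and it satisfies (6). By Corollary 7 the two coincide. This also shows that the solutions built for different $T$ are consistent. ∎

**Remark 10.** System (1) has a solution for every bounded Borel $K$ and every initial configuration. Replace $K$ by $K(0)$ on $\{|z|\le r\}$. Theorem 5, with $\alpha=0$, gives a solution for the modified kernel in which particles that start together stay together. It solves (1) until two particles with distinct starting points come within distance $r$. By Proposition 6 these solutions are consistent as $r\downarrow0$, and so they define a solution up to the first collision. We then restart from the new configuration, on which the solution depends measurably by Corollary 7. At most $N-1$ restarts occur. Our results apply to every solution of (1).

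## 4. Convergence and propagation of chaos

Theorem 1 follows from Theorem 5 and the next statement, applied with $\nu=S^N$.

**Theorem 11.** *Assume Hypothesis 3, and let $\mu$ be as in Theorem 5. Let $\nu$ be any Lagrangian solution of (2), and put $W=W_p(\mu_0,\nu_0)$. Then*
$$
\Big(\mathbb E\sup_{t\le T}W_p^p(\mu_t,\nu_t)\Big)^{1/p}\le
\begin{cases}CW&\text{if }\alpha+\gamma>2,\\ C(W+W^\vartheta)&\text{if }\alpha+\gamma=2.\end{cases}
$$

*Proof.* Write $\nu=\mu^Y$, with label space $(E,\pi)$. By the gluing lemma, there is a probability $\tilde\pi$ on $\mathbb R^d\times E$ with marginals $\mu_0$ and $\pi$ such that $\int|x-Y_0(a)|^p\,d\tilde\pi=W^p$. Both $(x,a)\mapsto X(x)$ and $(x,a)\mapsto Y(a)$ are solutions on this label space. Since $W_p^p(\mu_t,\nu_t)\le\int|X_t(x)-Y_t(a)|^p\,d\tilde\pi$, Corollary 7 gives the result. ∎

### 4.1. Propagation of chaos

*Proof of Theorem 2.* The proof works under Hypothesis 3 whenever $\alpha+\gamma>2$. We use Sznitman's coupling [24]. Let $\bar X^i=X(X_0^{i,N})$, with $X$ from Theorem 5. The initial positions are $\mathcal F_0$-measurable, hence independent of the noise. So the $\bar X^i$ solve the stated equation and have the stated conditional law. They form a family on $\{1,\dots,N\}$, with defect
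$$
e_t(i)=\frac1N\sum_j\big(b_{\mu_t}(\bar X_t^i)-K(\bar X_t^i-\bar X_t^j)\big).
$$
Given the noise and $X_0^{i,N}$, the terms with $j\ne i$ are independent, centred and bounded. Hence $\|e_t\|\le CN^{-1/2}$.

Let $n\ge1$ be minimal with $r_n^{\alpha+\gamma}\le N^{-1/2}$. Then $r_n^\alpha\ge cN^{-1/2}$ and $r_n\ge cN^{-1/4}$. Let $\tau$ be the first time at which the empirical measure of the $\bar X^i$ violates (6) for some $l\le n$, with a larger constant $L''$. We claim that $L''$ can be fixed so that $P(\tau\le T)\le C_qN^{-q}$ for all $q$.

Take a time grid of mesh $1/N$. The probability that a given $\bar X^j$ moves by more than $r_n$ within a given grid interval is at most $C_q(N^{-1/2}/r_n)^q\le C_qN^{-q/4}$.

At a grid time $t$, condition on the noise and on $X_0^{i,N}$. The number of $j\ne i$ with $|\bar X_t^j-\bar X_t^i|\le4r_l$ is binomial, with mean at most $C_2Nr_l^\alpha$ by (6). By Chernoff's bound, it exceeds $6C_2Nr_l^\alpha$ with probability at most $e^{-c\sqrt N}$.

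Outside the union of these polynomially many events, all particles that lie in one ball of radius $r_l$ were within $4r_l$ of each other at the preceding grid time. Their number is thus at most $1+6C_2Nr_l^\alpha\le L''Nr_l^\alpha$. This proves the claim.

Proposition 6, applied to $\bar X$ and the particle system, gives $\|D_{\cdot\wedge\tau}\|_{[0,T]}\le CN^{-1/2}$. Since $D_0=0$ and the coefficients are bounded, $\sup_{t\le T}|D_t|$ has moments of all orders, uniformly in $N$. By the Cauchy–Schwarz inequality, the event $\{\tau\le T\}$ contributes $O(N^{-1/2})$ as well. The bound for $\langle S^N_t-\mu_t,\phi\rangle$ follows by comparison with the conditionally independent $\bar X^i_t$. ∎

Suppose in addition that the joint law of the particles and the noise is invariant under permutations of the particles. Then all terms of the average in Theorem 2 are equal. For bounded Lipschitz $\phi_1,\dots,\phi_r$ we obtain
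$$
\mathbb E\Big|\,\mathbb E\Big[\prod_{i=1}^r\phi_i(X_t^{i,N})\,\Big|\,\mathcal F_t^B\Big]-\prod_{i=1}^r\langle\mu_t,\phi_i\rangle\Big|\le CN^{-1/2}.
$$

### 4.2. The role of the assumptions

**Example 12.** (i) *Hypothesis 1(ii) cannot be dropped.* Let $\sigma_k=e_k$ for $k\le d$ and $\sigma_k=0$ otherwise, so that Hypothesis 1(i) holds. For $0<\gamma<1$, take
$$
K(z)=e_1\sum_{j\ge0}2^{-j\gamma}\cos(2^{j+1}\pi z_2).
$$
This kernel is $\gamma$-Hölder and divergence free. Let $\mu_0$ be uniform on $[0,1)^d$, so that (b) or (c) holds. Start the particles from $2^{-m}\mathbb Z^d\cap[0,1)^d$.

Then $\mu_t$ is the translate of $\mu_0$ by $B_t=(B_t^1,\dots,B_t^d)$. The particles are translated by $B_t+te_1\sum_{j\ge m}2^{-j\gamma}$. Comparing barycentres gives $W_1(\mu_t,S_t^N)\ge t2^{-m\gamma}-C2^{-m}$, whereas $W_1(\mu_0,S_0^N)\le C2^{-m}$. So (3) fails.

(ii) *For arbitrary initial data, some condition at the origin is needed.* Assume Hypothesis 1. Let $0<\gamma<1$, and let $K$ be bounded and odd with $K(z)=z|z|^{\gamma-1}$ for $0<|z|\le1$. Take a solution $\mu_t=\delta_{X_t}$ starting from $\delta_0$, and two particles starting from $0$ and $\varepsilon e_1$. Let $Z$ be their difference and $\tau$ its exit time from $B(0,1)$.

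Before $\tau$, the process $\log|Z|$ has drift bounded below and bounded diffusion, so $Z$ does not reach zero. Itô's formula and (4) give
$$
\mathbb E|Z_{T\wedge\tau}|^{1-\gamma}\ge(1-\gamma)\,\mathbb E(T\wedge\tau)-CT\,\mathbb E\sup_{t\le T}|Z_t|^{1-\gamma}.
$$
Therefore $\mathbb E\sup_{t\le T}|Z_t|$ cannot tend to zero with $\varepsilon$. Since $W_1(\mu_t,S_t^2)\ge|Z_t|/2$, estimate (3) fails.

## Appendix

We first recall Krylov's estimate. It is the bound for $\mathbb E\int e^{-t}(\det\mathsf a_t)^{1/d}\Phi(Z_t)\,dt$ in [17, Chapter 2, Section 3], restricted to the times at which $\mathsf a_t$ is nondegenerate.

**Proposition 13 (Krylov).** *Let $Z$ be an $M$-tame process in $\mathbb R^d$ with $d[Z]=2\mathsf a\,dt$. For $\lambda>0$ and Borel $\Phi\ge0$,*
$$
\mathbb E\int_0^T\mathbf 1_{\{\mathsf a_t\ge\lambda\mathrm{Id}\}}\Phi(Z_t)\,dt\le C(d,M,\lambda,T)\,\|\Phi\|_{L^d}.
$$

The next result requires neither a Markov property nor nondegeneracy of the pair $(Z,Z')$.

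**Proposition 14.** *Let $Z,Z'$ be $M$-tame processes in $\mathbb R^d$ on $[0,1]$, with*
$$
d[Z]=2\mathsf a\,dt,\qquad d[Z']=2\mathsf a'\,dt,\qquad d[Z',Z]=\mathsf c\,dt .
$$
*Let $\chi,\chi'$ be real processes, and assume that $\eta=(\chi,\chi',\mathsf a,\mathsf a',\mathsf c)$ is $M$-tame and bounded by $M$. Assume that $\mathsf a\ge M^{-1}\mathrm{Id}$ where $\chi\ne0$, and $\mathsf a'\ge M^{-1}\mathrm{Id}$ where $\chi'\ne0$. For smooth $f,g$ bounded by $1$ and coordinate derivatives $\partial,\partial'$, set*
$$
A_t=\int_0^t\chi\,\partial f(Z)\,dv,\qquad A'_t=\int_0^t\chi'\,\partial' g(Z')\,dv.
$$
*Then, for every $q\ge1$,*
$$
\Big\|\sup_{t\le1}|A_t|\Big\|_{q|0}+\Big\|\sup_{t\le1}\Big|\int_0^tA'\,dA\Big|\Big\|_{q|0}\le C(d,M,q).
$$

*Proof.* *Step 1: reductions.* It suffices to bound unconditional moments, since we may replace $P$ by its conditioning on any event of $\mathcal F_0$ of positive probability.

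We may also assume that $f$ and $g$ are supported in balls of radius $\sqrt d$, with arbitrary centres. To see this, decompose both functions by a smooth partition of unity indexed by $\mathbb Z^d$. The piece of $f$ centred at $y$ contributes only if $Z$ visits $B(y,\sqrt d)$. This has conditional probability at most $C_m(1+|y-Z_0|)^{-m}$ for every $m$, and the same holds for $g$ and $Z'$. By Hölder's inequality, the bounds for the pieces are summable.

*Step 2: symbols.* Regard $\eta$ as a Euclidean variable. Let $S^m$ be the class of smooth functions $P(\eta,\xi)$ that have compact support in $\eta$, vanish unless $\mathsf a\ge(2M)^{-1}\mathrm{Id}$, and satisfy
$$
|\partial_\eta^\beta\partial_\xi^{\beta'}P|\le C_{\beta\beta'}(1+|\xi|)^{m-|\beta'|}.
$$
Write $P[f]_t=(P(\eta_t,-i\nabla)f)(Z_t)$. Define $S'^m$ and $P'[g]$ in the same way, with $\mathsf a'$ and $Z'$. Only finitely many symbols occur below, and they depend only on $d$ and $M$. A spatial derivative of a symbol will mean multiplication by the corresponding $i\xi_\iota$.

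Let $f=\sum_{k\ge0}f_k$ be the inhomogeneous Littlewood–Paley decomposition, and let $\mathcal M$ be the Hardy–Littlewood maximal operator. Put
$$
F_k=(\mathcal Mf_k)(Z)\,\mathbf 1_{\{\mathsf a\ge(2M)^{-1}\mathrm{Id}\}}\le C .
$$
For $P\in S^m$, the kernel of $P(\eta,-i\nabla)$ localized at frequency $2^k$ is bounded by $C2^{k(m+d)}(1+2^k|z|)^{-d-1}$. Hence
$$
|P[f_k]|\le C2^{mk}F_k. \tag{15}
$$
Let $F=(\sum_kF_k^2)^{1/2}+\sum_P|P[f]|$, where the last sum runs over the symbols of order zero that occur. Then $F\le\Phi(Z)\mathbf 1_{\{\mathsf a\ge(2M)^{-1}\mathrm{Id}\}}$, with
$$
\Phi=\Big(\sum_k(\mathcal Mf_k)^2\Big)^{1/2}+\sum_P\sup_\eta|P(\eta,-i\nabla)f|.
$$
We have $\|\Phi\|_{L^q}\le C_q\|f\|_{L^q}\le C_q$ for $1<q<\infty$. For the first term this follows from the Littlewood–Paley and Fefferman–Stein inequalities [13]. For the second it follows from Sobolev embedding in $\eta$ and Mikhlin's multiplier theorem. Proposition 13, applied to $\Phi^q$, gives $\mathbb E\int_0^1F^q\,dt\le C_q$ for all $q\geq1$. Define $G_j$ and $G$ from $g$ and $Z'$ in the same way.

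Call an Itô process *admissible* if it starts from zero and its drift and diffusion are bounded by $C(1+F)(1+G)$. By BDG, its supremum has all moments bounded.

*Step 3: the first bound.* For $P\in S^m$, put $\tilde P=P/(1+\xi\cdot\mathsf a\xi)\in S^{m-2}$. Then $\mathsf a:\nabla^2\tilde P=\tilde P-P$. Apply Itô's formula in $(\eta,Z)$. Every term other than $\mathsf a:\nabla^2\tilde P$ contains at most one spatial derivative. Thus
$$
P[f]\,dt=-d\tilde P[f]+\sum P_*[f]\,d\zeta,
$$
where the sum is finite, each $P_*$ belongs to $S^{m-1}$, and each $\zeta$ is $C$-tame.

By the ellipticity assumption, $\chi\,\partial f(Z)=P[f]$ for some $P\in S^1$. Therefore
$$
A=\tilde P[f]_0-\tilde P[f]+S,
$$
with $S$ admissible, and $|\tilde P[f]|\le C$ by (15). This proves the first bound. In the same way, $A'=P'[g]_0-P'[g]+S'$ with $P'\in S'^{-1}$ and $S'$ admissible.

*Step 4: paraproducts.* For $P'\in S'^{m'}$ and $P\in S^m$, define
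$$
\Pi(P',P)=\sum_{j<k}P'[g_j]\,P[f_k],
$$
and call $(m',m)$ its *type*. The series and all its derivatives in $(\eta,Z',Z)$ converge uniformly, since $f,g\in C_c^\infty$. We record three pointwise bounds, all consequences of (15).

(i) If $m<0$ and $m+m'\le0$, then $|\Pi|\le C\sum_{j<k}2^{m(k-j)}G_jF_k\le CFG$.

(ii) For type $(-1,0)$,
$$
|\Pi|\le|P'[g]\,P[f]|+C\sum_{j\ge k}2^{-j}G_jF_k\le CFG .
$$

(iii) For types $(0,-2)$ and $(-1,-1)$, we have $|\Pi|\le C$.

Now apply Itô's formula in $(\eta,Z',Z)$ to $\Pi(P',\tilde P)$:
$$
\begin{aligned}
\Pi(P',P)\,dt={}&-d\Pi(P',\tilde P)+\Pi(\mathsf a':\nabla^2P',\tilde P)\,dt\\
&+\sum_{\iota,\iota'}\Pi(\mathsf c^{\iota'\iota}\partial_{\iota'}P',\partial_\iota\tilde P)\,dt+\sum\Pi(P'_*,P_*)\,d\zeta .
\end{aligned} \tag{16}
$$
The first three terms on the right have types $(m',m-2)$, $(m'+2,m-2)$ and $(m'+1,m-1)$. Here we use that $\mathsf a'$ and $\mathsf c$ are components of $\eta$, so that they can be absorbed into the symbols. The last sum is finite and collects the terms with at most one spatial derivative. Its types are $(m'+1,m-2)$ or $(m',m-1)$, and each $\zeta$ is $C$-tame.

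First take $(m',m)=(0,0)$. The boundary term is bounded by (iii). The other types in (16) are $(2,-2)$, $(1,-1)$, $(1,-2)$ and $(0,-1)$, all covered by (i). So $\int_0^\cdot\Pi\,dt$ is the sum of a bounded process and an admissible one.

Next take $(m',m)=(-1,1)$. The boundary term is again bounded by (iii). The term of type $(0,0)$ is integrated against $dt$ with no further coefficient, so the previous case applies to it. The remaining types are $(1,-1)$, $(0,-1)$ and $(-1,0)$, covered by (i) and (ii). So the same conclusion holds for type $(-1,1)$.

*Step 5: the second bound.* With $P$ and $P'$ as at the end of Step 3, integration by parts gives
$$
\int_0^tA'\,dA=(P'[g]_0+S'_t)A_t-\int_0^tA\,dS'-\int_0^tP'[g]\,P[f]\,dv .
$$
The suprema of the first two terms have bounded moments, by Step 3, Hölder's inequality and BDG. In the last term,
$$
\big|P'[g]\,P[f]-\Pi(P',P)\big|\le C\sum_{j\ge k}2^{k-j}G_jF_k\le CFG,
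$$
and $\Pi(P',P)$ has type $(-1,1)$. Step 4 completes the proof. ∎
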